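\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator\supp{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A short proof of vorticity confinement\\ in two dimensional exterior flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Quart. Appl. Math. 65 (2007) 499--521], D. Iftimie, M.~C. Lopes Filho and H.~J. Nussenzveig Lopes showed that nonnegative, compactly supported vorticity, evolving under the 2D Euler equations outside an obstacle, stays within distance $\mathcal{O}(t^{1/2})$ of it. Under a condition on the harmonic part of the flow they obtained $\mathcal{O}(t^{1/2}(\log t)^{-1/4})$. We give a short proof of their theorem, which yields the second bound with no condition on the harmonic part. For even vorticity outside a disk the same method gives $\mathcal{O}(t^{1/4})$. The proof has two ingredients: (1) a bound on the time derivative of a truncated moment of inertia, and (2) a maximum principle argument which compares this moment with an explicit barrier.
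\end{abstract}

\section{Introduction}

In an ideal planar fluid, vorticity is carried along by the velocity which it generates. This velocity is bounded, so the support of vorticity grows at most linearly in time. When the vorticity has one sign the growth is much slower, and confinement estimates quantify this.

For flow outside a smooth obstacle, Marchioro \cite{M96} bounded the radius of the support by $\mathcal{O}(t^{1/2+\varepsilon})$. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN07} removed the $\varepsilon$. They also gained a factor $(\log t)^{-1/4}$ when $\alpha\le0$ or $\alpha>m$, where $m$ is the mass of vorticity and $\alpha$ is the coefficient of the harmonic part of the velocity. Their proof, the only one known to us, has five stages: conservation of a renormalized energy, bounds on logarithmic moments in three ranges of $\alpha$, bounds on two logarithmically weighted moments of inertia, decay of the mass of distant vorticity, and a pointwise velocity estimate which is integrated along trajectories. In this article one comparison argument replaces all five. It gives the radius $\mathcal{O}(t^{1/2}(\log t)^{-1/4})$ for \emph{every} $\alpha$, and hence both parts of their theorem.

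The idea is to follow the part of the moment of inertia which exceeds a level $s$,
\[
J(s,t)=\int\bigl(|T(x)|^2-s\bigr)_+\,\omega(x,t)\,dx,
\]
for all $s$ at once. Here $T$ maps the fluid domain conformally onto the exterior of the unit disk. The derivative $\partial_s^2J$ is the radial distribution of vorticity, and $\partial_tJ$ is bounded by a quadratic expression in this distribution. Thus $J$ behaves like a subsolution of a degenerate diffusion equation, and can be compared with a compactly supported barrier. Our barrier spreads the mass $m$ over about $N$ dyadic scales, and its edge needs to move, in the variable $s$, only at a speed of order $N^{-1/2}$. The choice $N\sim\log t$ produces the logarithm.

The subject began with Marchioro's $\mathcal{O}(t^{1/3})$ bound in the full plane \cite{M94}. Iftimie, Sideris and Gamblin \cite{ISG99} lowered it to $\mathcal{O}((t\log t)^{1/4})$, and Serfati independently reached nearly the fourth root in unpublished work. Recently Cao, Fan and Wang \cite{CFW26} obtained $\mathcal{O}(t^{1/4})$ from a convolution inequality for high moments and a comparison for their generating polynomials. Their argument already keeps the quadratic structure of the interaction and avoids pointwise velocity bounds. It uses the conservation of the center of vorticity and of the moment of inertia, both of which fail outside a general obstacle.

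Several of our tools are borrowed. From \cite{ILN07} we take the use of functions of $|T|$ as weights, which eliminates the harmonic part, and the symmetrization which brings out differences of $|T'|^2$. Choi and Denisov \cite{CD19} used truncated moments on a cylinder, splitting the interacting pairs as we do and then iterating over scales. Passing from the functions $(\xi-s)_+$ to general convex functions goes back to Hardy, Littlewood and P\'olya \cite{HLP29}. Comparison of integrated densities is a familiar device for nonlinear diffusions, see \cite{V07} and, for a nonlocal equation, \cite{BKM10}. What we add is the maximum principle for $J$ and the choice of barriers.

Five sections follow. Section 2 describes the flow in conformal coordinates, and Section 3 contains the bound on $\partial_tJ$. In Section 4 we examine a point where $J$ overtakes a barrier. The confinement theorem is proved in Section 5. Section 6, which is not needed for that theorem, treats even vorticity outside a disk.

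\section{Preliminaries on the flow in conformal coordinates}

In this section we fix the setting and compute the radial velocity. We identify $\R^2$ with $\C$, and write $z^\perp=iz$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Let $\Omega$ and $\Omega^c$ be the bounded and the unbounded components of the complement of a smooth Jordan curve. By the Riemann mapping theorem there is a conformal map $T$ of $\Omega^c$ onto $\{|z|>1\}$ such that $T(x)/x$ and $T'(x)$ tend to a number $\beta>0$ at infinity. By the Kellogg--Warschawski theorem \cite[Chapter 3]{P92}, it extends to a diffeomorphism of the closures. Set $a(z)=|T'(T^{-1}(z))|^2$.

\begin{lemma}\label{jacobian}
There is a constant $M_1$, depending only on $\Omega$, such that
\[
a(z)\le M_1\quad\text{and}\quad |a(z)-a(w)|\le M_1\frac{|z-w|}{|z||w|}\qquad\text{for }|z|,|w|\ge2.
\]
\end{lemma}

\begin{proof}
The function $\zeta\mapsto T'(T^{-1}(1/\zeta))$ is holomorphic for $0<|\zeta|<1$, with a removable singularity at $0$. Hence $\zeta\mapsto a(1/\zeta)$ is bounded and Lipschitz for $|\zeta|\le1/2$.
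\end{proof}

The Green's function of $\Omega^c$ is that of $\{|z|>1\}$ composed with $T$, and the harmonic vector fields are the multiples of $\nabla^\perp\log|T|$. The Euler equations therefore take the usual form (see \cite{ILN03})
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\partial_t\omega+u\cdot\nabla\omega=0,\qquad \omega(\cdot,0)=\omega_0,\\
&u=\nabla^\perp\psi+\frac{\alpha}{2\pi}\nabla^\perp\log|T|,\\
&\psi(x,t)=\frac1{2\pi}\int_{\Omega^c}\log\frac{|T(x)-T(y)|}{|T(x)\overline{T(y)}-1|}\,\omega(y,t)\,dy,
\end{aligned}
\right.
\end{equation}
with $\alpha$ a real constant. Throughout, $\omega_0$ is nonnegative, bounded and compactly supported, and we may suppose that $m=\int\omega_0\,dx>0$. The solution is understood in the class of Yudovich \cite{Y63}; for smooth data it is the classical solution of Kikuchi \cite{K83}. Thus $u$ is continuous and bounded on bounded time intervals, its flow $X$ preserves area, and $\omega(X(x,t),t)=\omega_0(x)$. In particular $\omega(\cdot,t)$ is nonnegative, has mass $m$, and is supported in a set which stays bounded for bounded times.

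Let $\mu_t$ be the image under $T$ of the measure $\omega(x,t)\,dx$. It has mass $m$ and a bounded, compactly supported density.

\begin{lemma}\label{radial}
With $z=T(x)$ we have
\begin{equation}\label{velocity}
u\cdot\nabla|T|^2=a(z)\int K(z,w)\,d\mu_t(w),
\end{equation}
where
\[
K(z,w)=\frac{z^\perp\cdot w}{\pi}\Bigl(\frac1{|z-w|^2}-\frac1{|z\bar w-1|^2}\Bigr).
\]
For distinct $z,w$ outside the unit disk,
\begin{equation}\label{kernel}
K(w,z)=-K(z,w)\qquad\text{and}\qquad |K(z,w)|\le\frac{|w|}{\pi|z-w|}.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule for Jacobians gives
\[
\nabla^\perp(f\circ T)\cdot\nabla(g\circ T)=|T'|^2\,(\nabla^\perp f\cdot\nabla g)\circ T.
\]
Take $g(z)=|z|^2$. For $f(z)=\log|z-b|$ we have $\nabla^\perp f\cdot\nabla g=2z^\perp\cdot b/|z-b|^2$. The choice $b=0$ shows that the term containing $\alpha$ contributes nothing. The choices $b=w$ and $b=1/\bar w$ give the two terms of $K$.

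Next, the identity $|z\bar w-1|^2=|z-w|^2+(|z|^2-1)(|w|^2-1)$ shows that the bracket in $K$ is symmetric and lies between $0$ and $|z-w|^{-2}$. The factor $z^\perp\cdot w=(z-w)^\perp\cdot w$ is antisymmetric, with modulus at most $|z-w||w|$. This proves \eqref{kernel}.
\end{proof}

\section{Truncated moments of inertia}

Here we derive the only estimate on the dynamics which the main theorem requires. Let $\rho(\xi,t)\,d\xi$ be the image of $\mu_t$ under $z\mapsto\xi=|z|^2$. Then $\rho(\cdot,t)$ is nonnegative, compactly supported in $[1,\infty)$, and has integral $m$. We often omit the variable $t$.

\begin{definition}
The truncated moment of inertia at level $s\ge0$ is
\[
J(s,t)=\int_{\Omega^c}\bigl(|T(x)|^2-s\bigr)_+\,\omega(x,t)\,dx=\int_s^\infty(\xi-s)\rho(\xi,t)\,d\xi.
\]
\end{definition}

Note that $\partial_sJ=-\int_s^\infty\rho\,d\xi$, and that $J(s,t)=0$ exactly when $\omega(\cdot,t)$ is supported in $\{|T|^2\le s\}$. We will use the notation
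\[
B_s[\rho]=\int_s^\infty\!\!\int_0^s\frac{\eta}{\xi-\eta}\,\rho(\eta)\rho(\xi)\,d\eta\,d\xi.
\]

\begin{proposition}\label{flux}
The function $J$ is continuous, and differentiable in $t$. For $s\ge4$,
\[
\partial_tJ(s,t)\le M_1\Bigl(m+\int_0^s\sqrt\eta\,\rho(\eta)\,d\eta\Bigr)\int_s^\infty\frac{\rho(\xi)}{\sqrt\xi}\,d\xi+M_1B_s[\rho].
\]
\end{proposition}

\begin{proof}
Write $J(s,t)=\int(|T(X(x,t))|^2-s)_+\,\omega_0(x)\,dx$. The integrand is locally Lipschitz in $(s,t)$, uniformly in $x$. At any given $(s,t)$ it is differentiable in $t$ for almost every $x$, because $\{|T|^2=s\}$ has zero area. By dominated convergence,
\[
\partial_tJ=\int_{|T|^2>s}(u\cdot\nabla|T|^2)\,\omega\,dx .
\]
Insert \eqref{velocity}; the resulting double integral converges absolutely by \eqref{kernel}. Exchanging $z$ and $w$ in the part where $|w|^2>s$, we find, for every $s\ge0$,
\begin{equation}\label{split}
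\begin{aligned}
\partial_tJ={}&\iint_{|w|^2<s<|z|^2}a(z)K(z,w)\,d\mu_t(w)\,d\mu_t(z)\\
&+\frac12\iint_{|z|^2,\,|w|^2>s}\bigl(a(z)-a(w)\bigr)K(z,w)\,d\mu_t(w)\,d\mu_t(z).
\end{aligned}
\end{equation}

Now let $s\ge4$, and put $\xi=|z|^2$, $\eta=|w|^2$. By Lemma \ref{jacobian} and \eqref{kernel} the second integrand is at most $M_1/\sqrt\xi$, so the second term is at most $M_1m\int_s^\infty\xi^{-1/2}\rho\,d\xi$. In the first term $a(z)\le M_1$ and
\[
|K(z,w)|\le\frac1\pi\,\frac{\sqrt\eta}{\sqrt\xi-\sqrt\eta}
=\frac1\pi\Bigl(\frac{\sqrt\eta}{\sqrt\xi+\sqrt\eta}+\frac{2\eta}{\xi-\eta}\Bigr)
\le\frac{\sqrt\eta}{\sqrt\xi}+\frac{\eta}{\xi-\eta}.
\]
Integration gives the remaining terms of the estimate.
\end{proof}

\section{Comparison with a barrier}

We now compare $J$ with the truncated moment of a model density $\bar\rho$. No pointwise inequality between $\rho$ and $\bar\rho$ is available. However, at a maximum point of the difference of the two moments, $\bar\rho$ controls all the integrals in Proposition \ref{flux}.

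\begin{definition}
Let $S(t)$ be positive and nondecreasing. Let $\bar\rho(\xi,t)\ge0$, defined for $\xi>0$, vanish for $\xi\ge S(t)$, and let $\xi\bar\rho(\xi,t)$ be bounded. We call
\[
W(s,t)=\int_s^\infty(\xi-s)\bar\rho(\xi,t)\,d\xi,\qquad s,t\ge0,
\]
a barrier if it is continuous, differentiable in $t$, and
\begin{itemize}
\item[(a)] $J(s,0)\le W(s,0)$ for all $s\ge0$;
\item[(b)] for each $t$, either $\int_0^\infty\bar\rho(\xi,t)\,d\xi=\infty$ or $J(0,t)\le W(0,t)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{contact}
Let $W$ be a barrier, and suppose that $\supp\omega(\cdot,t_1)\not\subset\{|T|^2\le S(t_1)\}$ for some $t_1$. Then there are $t>0$ and $s\in(0,S(t))$ at which
\begin{gather}
\partial_tJ>\partial_tW,\qquad \int_s^\infty\bar\rho\,d\xi\le m,\label{first}\\
\int_0^s\eta\rho\,d\eta\le\int_0^s\eta\bar\rho\,d\eta,\qquad
\int_s^\infty\frac{\rho\,d\xi}{\sqrt\xi}\le\int_s^\infty\frac{\bar\rho\,d\xi}{\sqrt\xi},\qquad
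B_s[\rho]\le B_s[\bar\rho].\label{second}
\end{gather}
\end{lemma}

\begin{proof}
At $(S(t_1),t_1)$ we have $J>0=W$, and for $t\le t_1$ both functions vanish when $s$ is large. So, for small $\delta>0$, the function $J-W-\delta t$ attains a positive maximum over $[0,\infty)\times[0,t_1]$ at some point $(s,t)$. By (a) we have $t>0$, and hence $\partial_tJ\ge\partial_tW+\delta$ at this point.

Either alternative in (b) excludes $s=0$. Under the first, $\partial_s(J-W)=\int_s^\infty(\bar\rho-\rho)\,d\xi$ is positive near $0$; under the second, the value at $0$ is not positive. The derivative in $s$ therefore vanishes at the maximum, that is,
\[
\int_s^\infty\bar\rho\,d\xi=\int_s^\infty\rho\,d\xi\le m.
\]
These integrals are positive because $J(s,t)>0$. Thus $s<S(t)$, and \eqref{first} holds.

Keeping $t$ fixed, set $E(\xi)=(W-J)(\xi,t)-(W-J)(s,t)$. Then
\[
E\ge0,\qquad E(s)=E'(s)=0,\qquad E''=\bar\rho-\rho .
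\]
Moreover $E'$ is locally absolutely continuous on $(0,\infty)$, is $\mathcal{O}(|\log\xi|)$ near $0$, and vanishes on $[L,\infty)$ for some $L>s$. Let $g$ be smooth, convex and nondecreasing on $[0,s]$, with $g(0)=0$. Let $f$ be smooth, convex and nonincreasing on $[s,\infty)$. Two integrations by parts give
\begin{align}
\int_0^s g\,(\bar\rho-\rho)\,d\eta&=g'(0)E(0)+\int_0^sg''E\,d\eta\ge0,\label{left}\\
\int_s^\infty f\,(\bar\rho-\rho)\,d\xi&=-f'(L)E(L)+\int_s^Lf''E\,d\xi\ge0.\label{right}
\end{align}
The choices $g(\eta)=\eta$ and $f(\xi)=\xi^{-1/2}$ yield the first two inequalities in \eqref{second}. Finally, $\eta/(\xi-\eta)$ is an admissible $g$ for each fixed $\xi>s$, and an admissible $f$ for each fixed $\eta\in(0,s)$. Using \eqref{left}, Tonelli's theorem and \eqref{right}, in this order, we may replace the two factors $\rho$ in $B_s[\rho]$ by $\bar\rho$, one at a time.
\end{proof}

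For both of our barriers, $B_s[\bar\rho]$ is bounded by means of the following integral.

\begin{lemma}\label{integral}
For $0<\lambda<1$,
\[
Q(\lambda)\equiv\int_\lambda^1\!\!\int_0^\lambda\frac{(1-p)(1-q)}{p\,(p-q)}\,dq\,dp\le3(1-\lambda)^2.
\]
\end{lemma}

\begin{proof}
Write $1-q=(p-q)+(1-p)$ and integrate in $q$:
\[
Q(\lambda)=\int_\lambda^1\frac\lambda p\,(1-p)\,dp+\int_\lambda^1(1-p)^2\log\frac{p}{p-\lambda}\,\frac{dp}p .
\]
The first term is at most $(1-\lambda)^2/2$. By the substitution $v=\lambda/p$, the second is at most $(1-\lambda)^2\int_0^1\log\frac1{1-v}\,\frac{dv}v=\frac{\pi^2}6(1-\lambda)^2$.
\end{proof}

\section{Spreading of vorticity}

We come to the main result. It contains both assertions of the confinement theorem in \cite[Section 5]{ILN07}, since the logarithmic factor is bounded above and $\alpha$ is unrestricted.

\begin{theorem}\label{main}
Let $\omega_0$ be nonnegative, bounded and compactly supported, let $\alpha$ be any real number, and let $\omega$ solve \eqref{euler}. Then, for all $t\ge0$,
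\[
\supp\omega(\cdot,t)\subset\bigl\{|x|\le M_2\,(1+t)^{1/2}\,[\log(2+t)]^{-1/4}\bigr\},
\]
where $M_2$ depends only on $\Omega$, $m$ and $\supp\omega_0$.
\end{theorem}

\begin{proof}
Fix $t$ and apply Proposition \ref{linear} below with $N=N_0+\frac14\log(2+t)$. On the support of $\omega(\cdot,t)$ we get
\[
|T(x)|^2\le e^{2N_0}\sqrt{2+t}+\frac{28M_1m\,t}{\sqrt{\log(2+t)}}\le\frac{C(1+t)}{\sqrt{\log(2+t)}}.
\]
The ratio $|x|/|T(x)|$ is bounded, because $|T|\ge1$ and $T(x)/x\to\beta$ at infinity. The theorem is thus reduced to the proposition.
\end{proof}

\begin{proposition}\label{linear}
There is $N_0\ge4$, depending only on $s_0=\max_{\supp\omega_0}|T|^2$, such that for all real $N\ge N_0$ and all $t\ge0$,
\[
\supp\omega(\cdot,t)\subset\{|T|^2\le S(t)\},\qquad\text{where}\quad S(t)=e^{2N}+\frac{14M_1m}{\sqrt N}\,t .
\]
\end{proposition}

\begin{proof}
We take
\[
\bar\rho(\xi,t)=\frac mN\Bigl(\frac1\xi-\frac1{S(t)}\Bigr)_+ .
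\]
For $\lambda=s/S(t)\in[0,1]$, direct computation gives
\begin{equation}\label{Wt}
W=\frac{mS}{N}\Bigl(\frac{1-\lambda^2}2+\lambda\log\lambda\Bigr),\qquad
\partial_tW=\frac{mS'}{2N}(1-\lambda)^2=\frac{7M_1m^2}{N^{3/2}}(1-\lambda)^2 .
\end{equation}
The function $J(\cdot,0)$ is at most $ms_0$ and vanishes beyond $s_0$. On $[0,s_0]$ we have $W(s,0)\ge W(s_0,0)$, and $W(s_0,0)/m\sim e^{2N}/(2N)$ as $N\to\infty$. So (a) holds for $N\ge N_0$ if $N_0$ is large. Also $\int_0^\infty\bar\rho\,d\xi=\infty$, so $W$ is a barrier.

Suppose that the conclusion fails. Take $(s,t)$ from Lemma \ref{contact}, so that $0<\lambda<1$. The second inequality in \eqref{first} reads $\log(1/\lambda)-1+\lambda\le N$. Hence
\[
s=\lambda S\ge e^{-N-1}e^{2N}\ge N\ge4,
\]
and Proposition \ref{flux} applies. We estimate its terms with \eqref{second}.

First, $\int_0^s\eta\rho\,d\eta\le ms/N$. The Cauchy--Schwarz inequality and $s\ge N$ then give
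\[
m+\int_0^s\sqrt\eta\,\rho\,d\eta\le m+m\sqrt{s/N}\le2m\sqrt{s/N}.
\]
Next,
\[
\int_s^\infty\frac{\rho\,d\xi}{\sqrt\xi}\le\frac mN(1-\lambda)\int_s^S\frac{d\xi}{\xi^{3/2}}
=\frac{2m}{N\sqrt s}(1-\lambda)(1-\sqrt\lambda)\le\frac{2m}{N\sqrt s}(1-\lambda)^2 .
\]
Lastly, the substitution $\xi=Sp$, $\eta=Sq$ and Lemma \ref{integral} give
\[
B_s[\rho]\le B_s[\bar\rho]=\frac{m^2}{N^2}\,Q(\lambda)\le\frac{3m^2}{N^2}(1-\lambda)^2 .
\]
By Proposition \ref{flux} and \eqref{Wt},
\[
\partial_tJ\le M_1m^2\Bigl(\frac4{N^{3/2}}+\frac3{N^2}\Bigr)(1-\lambda)^2\le\partial_tW,
\]
which contradicts \eqref{first}.
\end{proof}

\section{Even vorticity outside a disk}

Let $\Omega$ now be the unit disk, so that $T$ is the identity and $a\equiv1$. For even vorticity, the bound $\mathcal{O}((t\log t)^{1/4})$ was proved in \cite[Section 6]{ILN07}. A change of barrier gives this result without the logarithm, in agreement with the full plane estimate of \cite{CFW26}.

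\begin{theorem}
Let $\omega_0$ be nonnegative, bounded, even and supported in $\{|x|\le R_0\}$, and put $I=\int|x|^2\omega_0\,dx$. Then, for every $\alpha\in\R$ and $t\ge0$,
\[
\supp\omega(\cdot,t)\subset\{|x|^4\le9R_0^4+24\,It\}.
\]
\end{theorem}

\begin{proof}
The second term in \eqref{split} vanishes. In particular $J(0,t)=I$ for all $t$. By uniqueness $\omega(\cdot,t)$ is even, so in the first term we may replace $K(z,w)$ by
\[
\tfrac12\bigl(K(z,w)+K(z,-w)\bigr)=K(z^2,w^2).
\]
Here the squares are complex. The identity follows from $(z^2)^\perp\cdot w^2=2(z^\perp\cdot w)(z\cdot w)$ and
\[
|z+w|^2-|z-w|^2=|z\bar w+1|^2-|z\bar w-1|^2=4\,z\cdot w .
\]
Applying \eqref{kernel} to $K(z^2,w^2)$, we obtain $\partial_tJ\le B_s[\rho]/\pi$ for all $s>0$.

Define
\[
S(t)=(9R_0^4+24It)^{1/2},\qquad \bar\rho=\frac{6I}{S^2}\Bigl(1-\frac\xi S\Bigr)_+,\qquad W=I\Bigl(1-\frac sS\Bigr)_+^3 .
\]
Convexity of $J(\cdot,0)$ and Bernoulli's inequality give $J(s,0)\le I(1-s/R_0^2)_+\le W(s,0)$. Also $J(0,t)=W(0,t)$, so $W$ is a barrier. If the conclusion fails, take $(s,t)$ from Lemma \ref{contact} and put $\lambda=s/S$. Since $q\le\lambda/p$ in the integral below, and $SS'=12I$,
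\begin{align*}
\partial_tJ\le\frac{B_s[\bar\rho]}\pi
&=\frac{36I^2}{\pi S^2}\int_\lambda^1\!\!\int_0^\lambda\frac{q(1-p)(1-q)}{p-q}\,dq\,dp\\
&\le\frac{36I^2}{\pi S^2}\,\lambda Q(\lambda)\le\frac{36I^2}{S^2}\,\lambda(1-\lambda)^2=\partial_tW .
\end{align*}
This contradicts \eqref{first}.
\end{proof}

We end by noting that the boundedness of $\omega_0$ served only to provide a well-behaved solution and to justify \eqref{split}. None of the constants depends on $\|\omega_0\|_{L^\infty}$ or on $\alpha$.

\end{document}
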